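\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}^1}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Nonrealisability of the circular model and rigidity of\\
disc packings among planar random sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the circular model, that is, the covariogram of a disc, is not
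proportional to the covariance of any planar random set. Nothing is assumed
about the volume fraction, ergodicity or the regularity of realisations. The
proof rests on a new sharp necessary condition for realisability, which bounds
a singularity of the variogram at a positive distance by its slope at the
origin, and on a study of the equality case.

The same argument shows that the two-point function recognises a large class of
packings of equal discs among all stationary random sets. It also follows that
Matheron's inequalities do not characterise isotropic variograms of finite
range, however small their amplitude, and that a bounded isotropic madogram need
not be proportional to an indicator variogram.
\end{abstract}

\noindent\textit{AMS subject classifications.} Primary 60D05; secondary 28A75,
42B10, 60G55, 86A32.

\noindent\textit{Key words.} Random set, realisability, indicator variogram,
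circular model, disc packing, set of finite perimeter.

\section{Introduction}

The second-order structure of a random set $\xi$ in $\R^d$ is described by its
two-point covering function $p_{x,y}=\Prob\{x,y\in\xi\}$, or by its
\emph{variogram}
\[
v(x,y)=p_{x,x}+p_{y,y}-2p_{x,y},
\]
the probability that exactly one of $x$ and $y$ belongs to $\xi$. The
\emph{realisability} problem asks which functions arise in this way. McMillan
\cite{mcm} and Shepp \cite{shepp} answered it by an infinite system of linear
inequalities. Lachi\`eze-Rey and Molchanov \cite{LM} placed this answer in a
general theory, where existence splits into a positivity condition and a
regularity condition. They concentrated on the latter, and observed that the
former is of little help when a concrete model has to be checked.

The usual test cases are the covariances proportional to
\[
K(h)=\operatorname{vol}\bigl(B\cap(B+h)\bigr),\qquad h\in\R^d,
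\]
where $B$ is the unit ball. For $d=1,2,3$ these are the \emph{triangular},
\emph{circular} and \emph{spherical} models. They are standard in geostatistics
and are routinely fitted to indicator data; see \cite{CD,lan}.

\begin{example}
Cut the line into intervals of length $2$ by a uniformly shifted grid, and
retain each interval independently with probability $p$. The centred covariance
of the resulting set is $p(1-p)K/2$. Thus the triangular model is realisable at
every volume fraction.
\end{example}

This construction relies on the fact that intervals tile the line. In the
plane, the unit disc has
\begin{equation}\label{eq:K}
K(h)=2\arccos\frac r2-\frac r2\sqrt{4-r^2},\qquad
\frac{dK}{dr}=-\sqrt{4-r^2},\qquad r=|h|\le2,
\end{equation}
and we show that no construction works.

\begin{theorem}\label{thr:main}
For no $c>0$ does there exist a random subset of $\R^2$ with variogram
\begin{equation}\label{eq:circ}
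v(x,y)=2c\bigl(\pi-K(x-y)\bigr).
\end{equation}
In particular, the centred covariance of a stationary planar random set is never
a positive multiple of the circular model.
\end{theorem}

Here a random subset is any $\{0,1\}$-valued random field. Since linear maps
preserve realisability, the theorem covers every range and every geometric
anisotropy.

The admissibility of the circular and spherical models is an old question; see
\cite[Section~3.2.2]{lan} and \cite{dub,LR}. The closest earlier work is that of
Emery \cite{em10}, who examined these models within particular classes of
random sets, such as mosaics. To the best of our knowledge, Theorem~\ref{thr:main}
is the first answer for either model that covers all random sets and all
amplitudes. One difficulty is that (\ref{eq:circ}) satisfies all inequalities of
Matheron \cite{mat93}, which form the main family of explicit necessary
conditions. Another is that a dilute system of disjoint discs has variogram
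(\ref{eq:circ}) up to an error of order $c^2$. The spherical model in $\R^3$ is
not settled here; see Remark~\ref{rem:3d}.

The proof recovers the geometry of the set from three features of the variogram.
\begin{enumerate}
\item (\textit{Regularity}) The behaviour at the origin forces the boundary to
consist of disjoint curves with square integrable curvature.
\item (\textit{Extremality}) The singularity at distance $2$ is as strong as the
perimeter allows. This forces the boundary to consist of pairs of opposite arcs
of unit circles.
\item (\textit{Rigidity}) The zeros of the spectral density prevent the boundary
from passing from one circle to another.
\end{enumerate}
The link between the cubic term of the covariance and curvature goes back to
Kirste and Porod \cite{KP}; for planar sets see \cite{EL}. The fact that
parallel pieces of boundary create singularities at positive distances is known
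in small-angle scattering \cite{cic}. These works start from a regular boundary
and compute the covariance, whereas we argue in the opposite direction.

Section~\ref{sec:results} states two general theorems and derives
Theorem~\ref{thr:main} and other consequences from them.
Sections~\ref{sec:reg}, \ref{sec:anti} and \ref{sec:infl} carry out the three
steps above. An asymptotic formula for smooth curves is proved in the Appendix.

From now on $d=2$. The indicator of $\xi$ is $f$, length is denoted by $\cH$,
and $\hat\mu(k)=\int e^{-ik\cdot x}\mu(dx)$. The letters $C$ and $c_1$ stand for
positive constants that may change from line to line. The \emph{intensity} of a
stationary random measure is its mean mass in the unit square.

\section{Variograms of planar random sets}\label{sec:results}

\subsection{Framework and main results}

Let $\xi$ be a stationary random set with jointly measurable indicator. We
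identify realisations that differ by a Lebesgue null set. Assume that the
variogram depends only on the distance, and write it as $v(h)$ or $v(r)$, where
$r=|h|$. The set itself need not be isotropic. Its spectral measure $\sigma$ is
defined by $\Prob\{0,h\in\xi\}=\int e^{ik\cdot h}\sigma(dk)$. We use the
following conditions.
\begin{itemize}
\item[(A)] $v(r)=ar+O(r^3)$ as $r\downarrow0$, where $a>0$.
\item[(B)] The derivative $v'$ is locally absolutely continuous on some interval
$(r_0,2)$, and $\sqrt{2-r}\,v''(r)\to-\beta$ as $r\uparrow2$.
\item[(C)] Outside the origin, $\sigma$ has a density bounded by a multiple of
$|\hat\one_B|^2$.
\end{itemize}

\begin{theorem}\label{thr:ineq}
If \textup{(A)} and \textup{(B)} hold, then
\begin{equation}\label{eq:ineq}
|\beta|\le a/2.
\end{equation}
If $\beta=a/2$, then a.s.\ $\xi$ is bounded by a locally finite family of
disjoint $C^{1,1}$ curves with the following property. At $\cH$-almost every
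boundary point $x$, the osculating circle has radius one. The point $x'$ opposite
to $x$ on this circle also lies on the boundary and has the same osculating
circle, and the inner normals of $\xi$ at $x$ and $x'$ are opposite.
\end{theorem}

By scaling, a singularity of the same type at distance $R$ obeys
$|\beta|\le a/\sqrt{2R}$. The geometric property in Theorem~\ref{thr:ineq} does
not single out discs.

\begin{example}\label{ex:wavy}
On each unit circle centred at a point of $2\mathbb{Z}^2$, keep the north-east
and the south-west quarter arcs. These arcs join into disjoint sinuous curves.
Colour the stripes between them alternately. The resulting set has the property
described in Theorem~\ref{thr:ineq}.
\end{example}

Condition (C) rules out all patterns of this kind.

\begin{theorem}\label{thr:rigid}
If \textup{(A)}, \textup{(B)} and \textup{(C)} hold with $\beta=a/2$, then a.s.\
either $\xi$ or its complement is a union of disjoint unit discs.
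\end{theorem}

\subsection{Disc packings and the circular model}

Suppose that the centres of disjoint unit discs form a stationary point process
with intensity $c$ and reduced second factorial moment measure $\rho$. The union
of the discs then has variogram
\begin{equation}\label{eq:pack}
v=2c(\pi-K)-2K*\rho .
\end{equation}
The following converse connects the two problems treated in \cite{LM}. For data
of this form, realisability by a random set reduces to realisability by a
hard-core point process.

\begin{corollary}\label{cor:pack}
Let $c>0$, and let $\rho$ be a rotation invariant tempered measure that vanishes
on a centred disc of radius larger than $2$. Assume that the Fourier transform of
$c\delta_0+\rho$ has a bounded density outside the origin. If a stationary random
set has variogram (\ref{eq:pack}), then a.s.\ either this set or its complement
is a union of disjoint unit discs.
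\end{corollary}

\begin{proof}
Since $K*\rho$ vanishes near the origin, (\ref{eq:K}) yields (A) with $a=4c$. The
function $\Prob\{0,h\in\xi\}$ differs from $K*(c\delta_0+\rho)$ by a constant and
$\hat K=|\hat\one_B|^2$, whence (C).

By (\ref{eq:K}), the first term in (\ref{eq:pack}) satisfies (B) with $\beta=2c$.
It remains to see that $(\Delta K)*\rho$ is bounded on $\{1\le|h|\le2\}$. For
such $h$ and for $y$ in the support of $\rho$, the distance $|h-y|$ is bounded
away from zero. Hence $|\Delta K(h-y)|\le C(4-|h-y|^2)^{-1/2}$ if $|h-y|<2$, and
$\Delta K$ vanishes at larger distances. The mean of this bound over a circle
$|y|=s$ with $2<s\le4$ is at most
$C\int_0^{t_0}(\cos t-\cos t_0)^{-1/2}dt$ for some $t_0\le\pi/2$, and so is
uniformly bounded. Theorem~\ref{thr:rigid} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:main}]
Assume that (\ref{eq:circ}) is realisable. The laws on $\{0,1\}^{\R^2}$ with this
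variogram form a compact convex translation invariant family, which contains a
stationary law by the Markov--Kakutani theorem. Since $v$ is continuous, the
corresponding field has a jointly measurable modification.

Apply Corollary~\ref{cor:pack} with $\rho=0$. Passing to the complement on a
translation invariant event changes neither the stationarity nor the variogram.
We may thus assume that $\xi$ is a union of disjoint unit discs. Its perimeter
has intensity $\pi a/2=2\pi c$ by Lemma~\ref{lem:gaps} below, so that
$\Prob\{0\in\xi\}=\pi c$. For $|h|>2$,
\[
\Prob\{0,h\in\xi\}=\Prob\{0\in\xi\}-v(h)/2=0 .
\]
Hence $\xi$ is a.s.\ bounded. A bounded stationary set is a.s.\ null, which
contradicts $c>0$.
\end{proof}

\subsection{Matheron's inequalities and madograms}

The variogram of every random set satisfies
\begin{equation}\label{eq:math}
\sum_{i,j}e_ie_j\bigl(1-2v(x_i,x_j)\bigr)\ge1
\end{equation}
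for all points $x_i$ and all integers $e_i$ with odd sum. Matheron's conjecture
\cite{mat93} amounts to the sufficiency of these inequalities. It was disproved
on a space of seven points by Lachi\`eze-Rey \cite{LR}.

A \emph{madogram} is a function of the form $\E|Z(x)-Z(y)|$ for a real random
field $Z$. Emery, Lantu\'ejoul, Mery and Maleki \cite{ELMM} record as open the
question whether every madogram is proportional to the variogram of a random set.

\begin{corollary}
For $0<c\le1/(4\pi)$, the continuous isotropic function (\ref{eq:circ}) satisfies
all inequalities (\ref{eq:math}) and is a bounded madogram. No positive multiple
of it is the variogram of a random set.
\end{corollary}

\begin{proof}
The function $z(y)=\sum_ie_i\one_B(x_i-y)$ is integer-valued, whence
$\int z^2\ge|\int z|\ge\pi$. The left-hand side of (\ref{eq:math}) equals
\[
(1-4\pi c)\Bigl(\sum_i e_i\Bigr)^2+4c\int z^2\ge1 .
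\]
If $U$ has a positive probability density $q$ on $\R^2$, then (\ref{eq:circ}) is
the madogram of $Z(x)=c\one_B(x-U)/q(U)$. The last statement is
Theorem~\ref{thr:main}.
\end{proof}

\begin{remark}\label{rem:3d}
Our method does not decide the spherical model in $\R^3$. In the plane, a
one-sided singularity $(2-r)^{-1/2}$ of $v''$ can only come from local maxima of
the distance between boundary points. In $\R^3$ the corresponding singularity is
a jump of $v''$, which is also produced by parallel flat sheets. The argument
leading to (\ref{eq:ineq}) therefore does not identify the boundary.
\end{remark}

\section{Regularity of the boundary}\label{sec:reg}

Throughout this section we assume (A). Let $d\ell$ be the motion invariant
measure on lines, normalised so that Crofton's formula reads
$\int\#(\ell\cap\gamma)\,d\ell=2\cH(\gamma)$ for rectifiable curves $\gamma$.

\subsection{Short gaps}

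Since $v$ is Lipschitz, $\xi$ a.s.\ has locally finite perimeter; see
\cite{gal,GL}. On almost every line, $f$ is then equivalent to a step function,
whose \emph{jumps} are the points where the line meets the essential boundary of
$\xi$; see \cite[Section~3.11]{AFP}. Define the stationary random measure
\[
G_r(D)=\int\#\{\text{jumps in }\ell\cap D\text{ having another jump on }\ell
\text{ within distance }r\}\,d\ell .
\]

\begin{lemma}\label{lem:gaps}
The perimeter of $\xi$ has intensity $\pi a/2$. For $r\le1$, the intensity of
$G_r$ is at most $Cr^2$.
\end{lemma}

\begin{proof}
On a fixed line the jumps form a stationary point process with intensity
$v'(0)=a$; see \cite{gal}. Crofton's formula gives the first claim.

Let $M$ be the number of jumps in a segment of length $2r$. Then $\E M=2ar$ and
$\Prob\{M\text{ is odd}\}=v(2r)$. The number of gaps between consecutive jumps
that lie inside the segment is
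$(M-1)_+\le M-\one_{\{M\text{ is odd}\}}$, so its mean is at most
$2ar-v(2r)\le Cr^3$. This mean is at least $r$ times the intensity of gaps of
length at most $r$. The latter intensity is thus at most $Cr^2$, and it remains
to integrate over lines.
\end{proof}

\subsection{Boundary curves}

\begin{proposition}\label{prop:reg}
Almost surely, $\nabla f=n\,\cH|_\Gamma$, where the closed set $\Gamma$ is a
locally finite union of disjoint simple $C^1$ curves without endpoints, $n$ is a
continuous unit normal, and the curvature is locally square integrable.
\end{proposition}

\begin{proof}
Let $D_R$ be the open centred disc of radius $R$. By Lemma~\ref{lem:gaps} and
Fatou's lemma, a.s.
\begin{equation}\label{eq:Lambda}
\Lambda=\liminf_{t\downarrow0}t^{-2}G_t(D_R)<\infty .
\end{equation}
The essential boundary of a planar set of finite perimeter is, up to an
$\cH$-null set, a countable union of rectifiable Jordan curves whose lengths add
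up to the perimeter \cite[Corollary~1]{ACMM}. Apply this to $\xi\cap D_R$, and
keep the parts of the curves inside $D_R$. We obtain simple closed curves and
simple arcs that end on $\partial D_R$, overlapping only in $\cH$-null sets.

Let $\gamma$ be one of them, parametrised by length. Every line that separates
$\gamma(s)$ from $\gamma(s+t)$ meets the subarc $\gamma([s,s+t])$. If a line
meets this subarc more than once, each intersection point has another one within
distance $t$. Crofton's formula for the subarc and for its chord yields
\[
2\bigl(t-|\gamma(s+t)-\gamma(s)|\bigr)\le G_t\bigl(\gamma([s,s+t])\bigr).
\]
Let $m(s)$ be the mean of $\gamma'$ over $[s,s+t]$, and let $V(s)$ be the mean of
$|\gamma'-m(s)|^2$ over this interval. Then $V=1-|m|^2\le2(1-|m|)$, so that
integration over $s$ gives
\[
\int V(s)\,ds\le G_t(\gamma).
\]
Average $\gamma'$ over $[s,s+t]$ with a fixed smooth kernel rescaled to this
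interval. The derivative of the kernel has mean zero, so the derivative of the
average is bounded by $Ct^{-1}V(s)^{1/2}$. Let $t\downarrow0$ along a sequence
that attains (\ref{eq:Lambda}). It follows that $\gamma'$ has a square integrable
derivative, and that the curvatures $\kappa$ satisfy
$\sum_\gamma\int_\gamma\kappa^2\le C\Lambda$.

Each closed curve has $\int(1+\kappa^2)\ge2\int|\kappa|\ge4\pi$, and each arc
that meets $D_{R-1}$ has length at least $2$. Hence only finitely many of the
curves meet $D_{R-1}$.

Suppose that two of them pass through the same point $y\in D_{R-1}$. Consider the
lines within distance $t$ of $y$ that make an angle at least $\pi/6$ with both
tangents. For small $t$, almost all of them meet the two curves at distinct
points within distance $Ct$ of $y$. Thus $G_{2Ct}(D_R)\ge c_1t$, contrary to
(\ref{eq:Lambda}). So the curves are disjoint. Finally, $f$ is locally constant
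off the curves and changes its value across them, which gives the continuity of
$n$.
\end{proof}

\section{Antipodal points}\label{sec:anti}

\subsection{The antipodal map}

Let $\Gamma_1$ and $\Gamma_2$ be embedded $C^1$ curves with locally square
integrable curvature. At almost every point, write the curvature vector as
$\kappa\nu$, where $\kappa\ge0$ and $|\nu|=1$. Put
\[
x'=x+2\nu(x),\qquad J(x)=2\kappa(x)-1,\qquad
\cP(\Gamma_1,\Gamma_2)=\{x\in\Gamma_1:\ J(x)>0,\ x'\in\Gamma_2\}.
\]

\begin{lemma}\label{lem:anti}
For almost all $x\in\cP(\Gamma_1,\Gamma_2)$, the curvature vector of $\Gamma_2$
at $x'$ is $-(\kappa(x)/J(x))\nu(x)$. In particular, $x'\in\cP(\Gamma_2,\Gamma_1)$
and $(x')'=x$. Outside a null set, the map $x\mapsto x'$ is injective and has
Jacobian $J$.
\end{lemma}

\begin{proof}
Fix a continuous unit normal $u$ of $\Gamma_1$, and consider the part of
$\cP(\Gamma_1,\Gamma_2)$ where $\nu=u$. The other part is treated with $-u$. In
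the length parametrisation, $\gamma+2u$ is absolutely continuous, and its
derivative on this part is $-J\gamma'\ne0$. Hence null sets of $\Gamma_2$ have
null preimages in this part. At almost every density point, the derivative is
tangent to $\Gamma_2$, so the tangents at $x$ and $x'$ are parallel.
Differentiating the tangent direction along this part shows that the curvature of
$\Gamma_2$ in the direction $u$ is $-\kappa/J$. It remains to note that
$\kappa/J>1/2$.
\end{proof}

\subsection{Pairs of boundary points at distance close to two}

Fix a smooth function $\psi\ge0$ with compact support in $(0,1)$ such that
$\int\psi(s)s^{-1/2}ds=1$. For $0<\eps<1$ and finite $\R^2$-valued measures, put
\[
\psi_\eps(h)=\eps^{-1/2}\psi\Bigl(\frac{2-|h|}{\eps}\Bigr),\qquad
A_\eps(\mu_1,\mu_2)=\iint\psi_\eps(x-y)\,\mu_1(dx)\cdot\mu_2(dy).
\]
Let $\varphi_t$ be the centred Gaussian density with covariance $t^2$ times the
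identity. With $\|\mu\|$ denoting the total variation, define
\[
[\mu]^2=\|\mu\|\sup_{0<t\le1}t\,\|\varphi_t*\mu\|_\infty .
\]
The next bound is a variant of a standard estimate for circular means; compare
\cite{mattila}.

\begin{lemma}\label{lem:bil}
Uniformly in $\eps$, $|A_\eps(\mu_1,\mu_2)|\le C[\mu_1][\mu_2]$.
\end{lemma}

\begin{proof}
For $N\ge1$, Parseval's identity gives
\[
\int_{|k|\le N}|\hat\mu|^2dk\le C\int(\varphi_{1/N}*\mu)\cdot d\mu\le CN[\mu]^2 .
\]
The Fourier transform of the length measure on a circle is $O(|k|^{-1/2})$.
Applying this to the radial functions $\psi_\eps$ and $\Delta\psi_\eps$ yields
\[
|\hat\psi_\eps(k)|\le C\eps^{1/2}(1+|k|)^{-1/2}(1+\eps|k|)^{-2}.
\]
Use the Cauchy--Schwarz inequality on dyadic annuli. The claim follows because
$\sum_{j\ge0}(2^j\eps)^{1/2}(1+2^j\eps)^{-2}\le C$.
\end{proof}

Let $\chi\ge0$ be a smooth radial function with compact support such that
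$(\chi*\chi)(h)=1$ for $|h|=2$. Write $\cP=\cP(\Gamma,\Gamma)$ for the boundary
$\Gamma$ from Proposition~\ref{prop:reg}.

\begin{proposition}\label{prop:lim}
Almost surely,
\begin{equation}\label{eq:lim}
\lim_{\eps\downarrow0}A_\eps(\chi\nabla f,\chi\nabla f)
=2\int_{\cP}\chi(x)\chi(x')\,n(x)\cdot n(x')\sqrt{J(x)}\,\cH(dx).
\end{equation}
\end{proposition}

\begin{proof}
By a partition of unity, $\chi\nabla f$ is a finite sum of measures
$\mu_i=\chi_in\,\cH|_{\Gamma_i}$. Here $\Gamma_i$ is, in suitable coordinates,
the graph of a $W^{2,2}$ function on an interval, and $\chi_i$ is a continuous
function on the plane that vanishes near the ends of $\Gamma_i$.

For $\delta>0$, each such function agrees outside a set of measure $\delta$ with
a $C^2$ function that is $\delta$-close to it in $W^{2,2}$, and hence close in
$C^1$; see \cite{liu}. Let $\tilde\Gamma_i$ be the new graph and let
$\tilde\mu_i$ be the corresponding measure. Then
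$\|\mu_i-\tilde\mu_i\|\le C\delta$. Both measures have variation at most $Ct$ in
any disc of radius $t$, with $C$ depending on the realisation but not on
$\delta$. Hence $[\mu_i-\tilde\mu_i]^2\le C\delta$, and Lemma~\ref{lem:bil} gives
\[
\sup_\eps|A_\eps(\mu_i,\mu_j)-A_\eps(\tilde\mu_i,\tilde\mu_j)|\le C\sqrt\delta .
\]
By Lemma~\ref{lem:app}, $A_\eps(\tilde\mu_i,\tilde\mu_j)$ converges to
\[
2\int_{\cP(\tilde\Gamma_i,\tilde\Gamma_j)}\chi_i(x)\chi_j(x')\,
\tilde n(x)\cdot\tilde n(x')\sqrt{\tilde J(x)}\,\cH(dx).
\]
Compare this with the same integral for $\Gamma_i$ and $\Gamma_j$. The integrands
agree almost everywhere on the set where $x\in\Gamma_i\cap\tilde\Gamma_i$ and
$x'\in\Gamma_j\cap\tilde\Gamma_j$. For either pair of curves,
Lemma~\ref{lem:anti} and the Cauchy--Schwarz inequality show that a set $S$ with
antipodal image $S'$ satisfies
\[
\int_S\sqrt J\,d\cH\le\sqrt{\cH(S)\,\cH(S')} .
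\]
The remaining points therefore contribute at most $C\sqrt\delta$. Let
$\delta\downarrow0$ and sum over $i$ and $j$.
\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem~\ref{thr:ineq}]
Since $\E f(x)f(y)=\E f(0)-v(x-y)/2$, two integrations by parts give
\[
\E A_\eps(\chi\nabla f,\chi\nabla f)
=\frac12\int\psi_\eps(h)(\chi*\chi)(h)\,\Delta v(h)\,dh .
\]
Here $\Delta v=v''+v'/r$ and $v'$ is bounded. By (B), the right-hand side
converges to $-2\pi\beta$.

As $0\le f\le1$, the function
$\varphi_t*(\chi\nabla f)=\nabla\varphi_t*(\chi f)-\varphi_t*(f\nabla\chi)$ is
bounded by $C/t$ for $t\le1$. Lemma~\ref{lem:bil} then bounds
$|A_\eps(\chi\nabla f,\chi\nabla f)|$ by a deterministic multiple of
$\cH(\Gamma\cap\operatorname{supp}\chi)$, which is integrable. So we may take
expectations in (\ref{eq:lim}).

For a translation covariant weight $F$ on $\cP$, let $I[F]$ be the intensity of
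$F\,\cH|_{\cP}$. Since $|x-x'|=2$, Campbell's formula and the normalisation of
$\chi$ yield $\E\int_{\cP}\chi(x)\chi(x')F(x)\,\cH(dx)=I[F]$. Therefore,
\[
\pi\beta=-I\bigl[n(x)\cdot n(x')\sqrt J\,\bigr].
\]
The weight $\chi(x)\chi(x')$ is preserved by the antipodal map, so
Lemma~\ref{lem:anti} gives $I[J]\le I[1]$. Using Lemma~\ref{lem:gaps}, we obtain
\[
\pi|\beta|\le I[\sqrt J\,]\le\tfrac12I[1+J]\le I[1]\le\pi a/2,
\]
which is (\ref{eq:ineq}). If $\beta=a/2$, then equality holds throughout. Hence,
a.s., almost every point of $\Gamma$ belongs to $\cP$ and satisfies $J(x)=1$ and
$n(x')=-n(x)$. Thus $\kappa=1$, and the remaining statements follow from
Lemma~\ref{lem:anti}.
\end{proof}

\section{Excluding inflection points}\label{sec:infl}

In this section we assume the hypotheses of Theorem~\ref{thr:rigid}, so that
$\Gamma$ has the property stated in Theorem~\ref{thr:ineq}. Call a point of
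$\Gamma$ \emph{typical} if this property holds at it. Since $\Gamma$ is closed, it
contains, together with any arc of a unit circle, the opposite arc.

\subsection{Chains of inflection points}

The \emph{frame} $(x,\nu)$ is the positively oriented system of coordinates with
origin $x$ and second axis $\nu$. Suppose that in such a frame $\Gamma$ passes
horizontally through $(0,0)$ and $(0,2)$. Parametrise the two branches by length
from left to right, as $\gamma_1$ and $\gamma_2$, with these points at parameter
zero. Let $\theta_i$ be their angles with the horizontal axis, so that
$\theta_i'=\pm1$ a.e., and let $u_i=(-\sin\theta_i,\cos\theta_i)$. Define the
\emph{centre curves}
\begin{equation}\label{eq:centre}
z_1=\gamma_1+u_1,\quad z_2=\gamma_2-u_2,\qquad
z_1'=(1-\theta_1')\gamma_1',\quad z_2'=(1+\theta_2')\gamma_2' .
\end{equation}
Both pass through $(0,1)$ at parameter zero. The curve $z_1$ rests while
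$\gamma_1$ bends upwards, the curve $z_2$ rests while $\gamma_2$ bends downwards,
and otherwise they move to the right. If $\gamma_1(s)$ and $\gamma_2(t)$ are
opposite typical points, then $z_1(s)=z_2(t)$.

\begin{lemma}\label{lem:arc}
Every component of $\Gamma$ contains an arc of a unit circle.
\end{lemma}

\begin{proof}
Take a typical point $x$ on the component, and work in the frame $(x,\nu(x))$. We
may choose $x$ so that $\theta_1'(0)=1$ and zero is a density point of the set
where $\theta_1'=1$. Let $s>0$ be a small typical parameter in this set. The
opposite point $\gamma_1(s)+2u_1(s)$ has abscissa $-s+o(s)$, so it equals
$\gamma_2(t)$ for some $t<0$. The abscissa of $z_1(s)=z_2(t)$ is then both
nonnegative and nonpositive. Hence $z_1$ rests on $[0,s]$.
\end{proof}

\begin{definition}
A pair $(x,\nu)$ is an \emph{end} if, in the frame $(x,\nu)$, the set $\Gamma$
contains an arc of the unit circle centred at $(0,1)$ that goes from $x$ to the
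right, but no arc of this circle that goes from $x$ to the left. The \emph{size}
of the end is the length of the longest such arc.

Let $w>0$ be small and put $Q=[-3w,3w]\times[-2w^2,2w^2]$. The end is
\emph{clean} if $\Gamma$ meets $Q$ only in $\gamma_1([-1,1])$ and meets $Q+(0,2)$
only in $\gamma_2([-1,1])$.
\end{definition}

By Lemma~\ref{lem:arc}, every component of $\Gamma$ that is not a unit circle
contains an end. Different ends have nonoverlapping arcs. The ends of size at
least $w$ therefore have finite intensity.

\begin{lemma}\label{lem:prop}
Let $w$ be small enough, and let $(x,\nu)$ be a clean end of size at least $w$.
Then $(x+2\nu,\nu)$ is an end of size at least $w$ and $n(x+2\nu)=-n(x)$. In the
frame $(x+2\nu,\nu)$, the branch $\gamma_2$ coincides for $|s|\le\sin w$ with the
graph of
\[
g(s)=\operatorname{sign}(s)\bigl(1-\sqrt{1-s^2}\,\bigr).
\]
\end{lemma}

\begin{proof}
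The arc $\gamma_2([-w,0])$ is opposite to $\gamma_1([0,w])$. This gives the
relation between the normals and the left half of the graph. It remains to show
that $\gamma_2$ bends upwards on $[0,w]$.

Assume that it does so only on $[0,b]$, with a maximal $b\in[0,w)$. Then there
are typical parameters $t>b$, arbitrarily close to $b$, with $\theta_2'(t)=-1$.
Let $\zeta$ be the abscissa of $z_2(t)$. If $\zeta=0$, then $\gamma_2([0,t])$ lies
on the circle centred at $(0,1)$, and its opposite arc contradicts the definition
of an end. So, for $t$ close to $b$, (\ref{eq:centre}) gives
\[
0<\zeta\le2\sin b+2(t-b)<2\sin w .
\]
The point opposite to $\gamma_2(t)$ is $\gamma_2(t)-2u_2(t)$, which lies in $Q$.
Since the end is clean, it equals $\gamma_1(s)$ for some $s$. Then
$z_1(s)=z_2(t)$, and $s>w$ because $\zeta>0$.

The two centre curves are thus graphs over $[0,\zeta]$ with the same endpoints.
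Their slopes are $T(\sin\theta_i)$, where $T(y)=y/\sqrt{1-y^2}$. Let $\tau$ denote
the abscissa of the centre. By (\ref{eq:centre}), $\sin\theta_1+\tau/2$ does not
decrease along $\gamma_1$, and $\sin\theta_2-\tau/2$ does not increase along
$\gamma_2$. Starting from the parameters $w$ and $0$, respectively, we obtain
\[
\sin\theta_1\ge\sin w-\tau/2,\qquad\sin\theta_2\le\tau/2 .
\]
Since the two graphs have the same rise,
\[
\int_0^\zeta T(\sin w-\tau/2)\,d\tau\le\int_0^\zeta T(\tau/2)\,d\tau .
\]
Replace $\tau$ by $\zeta-\tau$ on the left. As $T$ is strictly increasing and
$\zeta<2\sin w$, this is a contradiction.
\end{proof}

\begin{lemma}\label{lem:unclean}
The ends of size at least $w$ that are not clean have intensity $O(w^3)$.
\end{lemma}

\begin{proof}
Assume that $Q$ contains a point $y\in\Gamma$ outside $\gamma_1([-1,1])$. The arc
of $\Gamma$ of length one centred at $y$ is disjoint from $\gamma_1([-1/2,1/2])$.
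Both arcs have curvature one, and their vertical distance at $y$ is $O(w^2)$.
Since they do not cross, the tangent at $y$ makes an angle $O(w)$ with the
horizontal axis. Their vertical distance is therefore $O(w^2)$ over the whole
interval $[-3w,3w]$.

Consequently, every line through $\gamma_1([0,w])$ at an angle at most $\pi/4$
with $\nu$ meets the other arc within distance $Cw^2$. Thus
$G_{Cw^2}(\gamma_1([0,w]))\ge c_1w$. If the second box is not clean, the same
bound holds for the opposite arc. The arcs of different ends do not overlap, and
neither do their opposite arcs. By Lemma~\ref{lem:gaps}, the intensity in question
is at most $Cw^4/w$.
\end{proof}

Let $L$ be a large integer, and put
\[
N=L^3,\qquad w=L^{-1/2}=L/\sqrt N .
\]
Call an end $(x,\nu)$ \emph{regular} if all pairs $(x+2m\nu,\nu)$,
$0\le m\le L$, are clean ends of size at least $w$.

Suppose that ends exist with positive probability. For some fixed $w_0$, the ends
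of size at least $w_0$ then have intensity $\iota>0$. Take $L$ so large that
$w\le w_0$. If such an end is not regular, Lemma~\ref{lem:prop} shows that the
first failure along its line occurs at an end of size at least $w$ that is not
clean. For each $m$, the map $(x,\nu)\mapsto(x+2m\nu,\nu)$ is injective and
preserves intensities. By Lemma~\ref{lem:unclean}, for large $L$,
\begin{equation}\label{eq:iota}
\text{the regular ends have intensity at least }\iota-CLw^3\ge\iota/2 .
\end{equation}

\subsection{A test function}

We now construct a linear statistic that has small variance by (C), but is large
along each regular chain. Fix a smooth function $\eta$ with values in $[0,1]$ that
equals one on $[-1/2,1/2]$ and vanishes outside $(-1,1)$. Put
$\lambda=\sqrt{3\pi/2}$, $a_m=\eta(2m/L-1)$, and
\begin{align*}
\phi(y)&=\eta(4y_1/w)\,\eta(y_2/w^2)\exp\bigl(i\lambda\sqrt Ny_1+iNy_2\bigr),\\
\Phi(y)&=\sum_{m=1}^L(-1)^ma_m\,\phi(y_1,y_2-2m).
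\end{align*}
For a point $o$ and a unit vector $e$, evaluate $\Phi$ in the frame $(o,e)$ and
define
\[
Y(o,e)=\int_\Gamma\Phi\;e\cdot n\,d\cH=-\int f\,\partial_e\Phi\,dy .
\]

\begin{lemma}\label{lem:upper}
Uniformly in $(o,e)$, $\E|Y(o,e)|^2\le Cw^3/(NL)$.
\end{lemma}

\begin{proof}
We have $\E|Y|^2=\int k_2^2|\hat\Phi(k)|^2\sigma(dk)$. Recall that
$|k|\,|\hat\one_B(k)|=2\pi|J_1(|k|)|$, where $J_1$ is the Bessel function. Its
standard asymptotic expansion and (C) give
\begin{equation}\label{eq:var}
\E|Y|^2\le C\int|\hat\Phi(k)|^2\,
\frac{\sin^2(|k|-\pi/4)+(1+|k|)^{-2}}{1+|k|}\,dk .
\end{equation}
Next, $\hat\Phi(k)=\hat\phi(k)S(k_2)$, where $S(t)=\sum_m(-1)^ma_me^{-2imt}$ has
period $\pi$. Multiplying $S$ by $1+e^{-2it}$ replaces $a_m$ by
$a_m-a_{m-1}=O(1/L)$. Hence
\begin{equation}\label{eq:S}
\int_0^\pi|S(t)|^2dt\le CL,\qquad\int_0^\pi|S(t)|^2\cos^2t\,dt\le C/L .
\end{equation}

Write $k=(\lambda\sqrt N+p/w,\;N+q/w^2)$ and $\varrho=1+|p|+|q|$. For every $M$,
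$|\hat\phi(k)|\le C_Mw^3\varrho^{-M}$. Since $w^2N=L^2$, the region
$\varrho>L^2/4$ contributes to (\ref{eq:var}) less than any power of $1/L$. In the
remaining region, $|k|$ is comparable with $N$ and
\[
|k|-k_2=\frac{k_1^2}{|k|+k_2}=\frac{\lambda^2}2+O(\varrho^2/L)
=\frac{3\pi}4+O(\varrho^2/L).
\]
Thus $\sin^2(|k|-\pi/4)\le2\cos^2k_2+C\varrho^4/L^2$. Integrate first over each
period in $k_2$, using (\ref{eq:S}); the weight $\varrho$ changes by a bounded
factor within a period. The result is at most
$CN^{-1}\cdot w^6\cdot w^{-3}\cdot L^{-1}$.
\end{proof}

The \emph{cell} of an end $(x,\nu)$ is the set of pairs $(o,e)$ such that $o$ lies
in the box $[-w/32,w/32]\times[-w^2/32,w^2/32]$ of the frame $(x,\nu)$, and the
angle $\alpha$ between $e$ and $\nu$ satisfies $|\alpha|\le(10L\sqrt N)^{-1}$.

\begin{lemma}\label{lem:lower}
For large $L$, the cells of different regular ends are disjoint, and
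$|Y(o,e)|\ge c_1L/\sqrt N$ on each of them.
\end{lemma}

\begin{proof}
If the cells of two regular ends meet, then the two ends have nearly the same
direction and lie on the same branch, at a distance less than $w/2$. Unless they
coincide, one of them lies inside the circular arc of the other. This is
impossible for an end.

Let $(o,e)$ belong to the cell of a regular end $(x,\nu)$. In the frame $(o,e)$,
write $x+2m\nu=(0,2m)+d_m$. For $m\le L$,
\begin{equation}\label{eq:dm}
|d_{m,1}-d_{0,1}|\le\frac1{5\sqrt N},\qquad|d_{m,2}-d_{0,2}|\le\frac1{NL}.
\end{equation}
The support of the $m$th term of $\Phi$ lies in the box $Q$ around $x+2m\nu$. By
Lemma~\ref{lem:prop}, it meets $\Gamma$ only in the graph of $g$ centred at this
point. In the frame $(o,e)$, this is the graph of a function $g_\alpha$ obtained
from $g$ by a rotation through the angle $\pm\alpha$. The vertical cut-off in
$\phi$ equals one on the relevant part of the graph. There
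$e\cdot n\,d\cH=\pm dy_1$, with a sign that alternates with $m$ and cancels the
factor $(-1)^m$. Substituting $y_1=d_{m,1}+s/\sqrt N$, we obtain
\[
Y(o,e)=\pm\frac1{\sqrt N}\sum_{m=1}^La_m
\exp\bigl(i\lambda\sqrt Nd_{m,1}+iNd_{m,2}\bigr)I_m,
\]
where
\[
I_m=\int\eta\Bigl(\frac{4d_{m,1}}w+\frac{4s}L\Bigr)e^{i\Theta(s)}\,ds,\qquad
\Theta(s)=\lambda s+Ng_\alpha(s/\sqrt N).
\]

As $L\to\infty$, the amplitude tends to one and $\Theta(s)\to\lambda s+s|s|/2$,
locally uniformly in $s$ and uniformly in $m$ and over the cell. On the support
of the amplitude, $\Theta'$ is monotone on each half-line and satisfies
$\Theta'(s)\ge1+|s|/2$. The amplitude has bounded variation, so an integration by
parts bounds the contribution of $|s|>s_0$ by $C/s_0$. Therefore, uniformly,
\[
I_m\to2\int_0^\infty\cos(\lambda s+s^2/2)\,ds
=2\int_0^\infty\frac{\cos t}{\sqrt{\lambda^2+2t}}\,dt
=6\int_0^\infty\frac{1-\cos t}{(\lambda^2+2t)^{5/2}}\,dt>0 .
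\]
By (\ref{eq:dm}), the phases in the sum differ from a common value by at most
$\lambda/5+1/L<1$. Since $a_m\ge0$ and $\sum_ma_m\ge L/3$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thr:rigid}]
Assume that ends exist with positive probability. Each cell has measure
$c_1w^3/(L\sqrt N)$ in the space of pairs $(o,e)$. Integrate $|Y(o,e)|^2$ over all
$e$ and over $o$ in a large square, take expectations, and divide by the area of
the square. By (\ref{eq:iota}) and Lemmas~\ref{lem:upper} and~\ref{lem:lower},
\[
\iota\,\frac{w^3}{L\sqrt N}\cdot\frac{L^2}N\le C\,\frac{w^3}{NL}.
\]
Thus $\iota\le C\sqrt N/L^2=CL^{-1/2}$ for all large $L$, contrary to $\iota>0$.

Hence a.s.\ there are no ends, and every component of $\Gamma$ is a unit circle.
Disjoint unit circles bound disjoint discs, and the complement of these discs is
connected. So $f$ takes one value outside the discs and the other value inside
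them.
\end{proof}

\appendix
\section{Appendix: Distances between two curves}

We use the notation of Section~\ref{sec:anti}.

\begin{lemma}\label{lem:app}
Let $\Gamma_1$ and $\Gamma_2$ be embedded open $C^2$ arcs, and let $W$ be a
continuous function with compact support in $\Gamma_1\times\Gamma_2$. Then
\[
\lim_{\eps\downarrow0}\iint\psi_\eps(x-y)W(x,y)\,\cH(dx)\cH(dy)
=2\int_{\cP(\Gamma_1,\Gamma_2)}W(x,x')\sqrt{J(x)}\,\cH(dx).
\]
\end{lemma}

\begin{proof}
Use length parametrisations and put $F(s,t)=|\gamma_1(s)-\gamma_2(t)|$. At a
critical point with $F=2$, the chord is normal to both arcs and
\begin{equation}\label{eq:hess}
F_{st}=\pm\tfrac12,\qquad F_{ss}=\tfrac12-\kappa_1,\qquad
F_{tt}=\tfrac12-\kappa_2,
\end{equation}
where $\kappa_i$ is the curvature of $\Gamma_i$ in the direction of the other
point. By Lemma~\ref{lem:anti}, for almost all $x\in\cP(\Gamma_1,\Gamma_2)$ the
pair $(x,x')$ is such a critical point, with $F_{tt}=-1/(2J(x))$.

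By a partition of unity, we may assume that $W$ is supported by a small convex
neighbourhood of a point $(s_0,t_0)$. If $F\ne2$ or $\nabla F\ne0$ at this point,
both sides vanish. Otherwise the Hessian is nonzero by (\ref{eq:hess}). Choose
linear coordinates $(p,q)$ in which $F_{qq}$ is bounded away from zero on the
neighbourhood. On each line $p=\mathrm{const}$, the set where $2-\eps<F<2$ has
length $O(\sqrt\eps)$, uniformly in $p$. We may therefore pass to the limit line
by line.

Since $\psi$ is supported by $(0,1)$, the limit on a line is zero unless $F$ has
on it a critical point that is a maximum with value exactly $2$. In that case,
Taylor's formula and the normalisation of $\psi$ give the limit
$W\sqrt{2/|F_{qq}|}$, evaluated at the maximum.

The critical value $m(p)$ is a $C^2$ function, with $m'=F_p$ and
$m''=\det(\nabla^2F)/F_{qq}$ in these coordinates. Both derivatives vanish almost
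everywhere on $\{m=2\}$. Thus, for almost every contributing line, the maximum is
a critical point of $F$ with a singular, negative semi-definite Hessian. By
(\ref{eq:hess}), at this point
\begin{equation}\label{eq:deg}
F_{ss}<0,\qquad F_{tt}<0,\qquad F_{ss}F_{tt}=\tfrac14 .
\end{equation}

If $F_{tt}(s_0,t_0)\ge0$, then (\ref{eq:deg}) fails throughout a sufficiently
small neighbourhood, and so does $F_{tt}=-1/(2J)$, because the curvatures are
locally bounded. Both sides vanish again.

If $F_{tt}(s_0,t_0)<0$, take $(p,q)=(s,t)$. By (\ref{eq:hess}) and
(\ref{eq:deg}), the contributing lines correspond, up to a null set, to the points
$x\in\cP(\Gamma_1,\Gamma_2)$ with $(x,x')$ in the neighbourhood. At these points
$\sqrt{2/|F_{tt}|}=2\sqrt J$.
\end{proof}

\end{document}
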